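\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{conj}{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[prop]{Remark}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\newcommand{\Om}{\mathcal{O}}
\newcommand{\Disc}{\mathcal{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\n}{\mathfrak{n}}

\title[Discriminants of curves of prime conductor]
{On the discriminant of elliptic curves of prime conductor over
imaginary quadratic fields with class number one}
\author{Claude}
\date{Autonomous unpublished manuscript}

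\begin{document}

\begin{abstract}
Cremona and Pacetti proved, assuming level lowering for Bianchi
newforms, that a modular elliptic curve of prime conductor over an
imaginary quadratic field of class number one is isogenous to a curve
whose discriminant is a prime or the square of a prime, and that
squares are not needed over four of the nine fields. We give a short
proof of this theorem under the same hypotheses. It uses no
classification of curves with complex multiplication or with a point
of order $2$ or $3$. Instead we work with a curve of least
discriminant in its isogeny class, and use the finiteness of that
class.
\end{abstract}

\maketitle

\section*{Introduction}

By a theorem of Serre \cite{Serre87} and Mestre--Oesterl\'e \cite{MO},
each isogeny class of elliptic curves over $\Q$ of prime conductor
contains a curve of prime discriminant. Cremona and Pacetti
\cite[Theorem 2.3]{CP} found the analogue over the nine imaginary
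quadratic fields $K$ of class number one, where the square of a prime
must sometimes be allowed. Their result, which depends on a
level-lowering conjecture, is Theorem~\ref{thm:main} below.

Suppose that a prime $\ell$ divides the valuation of the minimal
discriminant of $E$. Level lowering disposes at once of the case where
$\ell\ge5$ and $E[\ell]$ is absolutely irreducible, so the work lies
in the other cases. In \cite{CP}, which contains the only proof known
to us, they are settled by studying the curves of prime power
conductor with a rational torsion point, as Miyawaki \cite{Miyawaki}
and Setzer \cite{Setzer} did over $\Q$. For points of order $2$ and
$3$ this leads to a long series of Diophantine equations. That proof
also uses five explicit families of curves with prescribed
$2$-torsion, machine calculations in class field theory, and a machine
search for the curves whose conductor divides $2$.

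None of these is needed here. We take $E$ to have the least
discriminant valuation in its isogeny class. Then $\ell$ divides the
valuation for \emph{every} curve $E'$ linked to $E$ by
$\ell$-isogenies, which restricts all the fields $K(E'[\ell])$
simultaneously. In the two hardest cases ($\ell=2$ with a rational
point of order $2$, and $\ell=3$ over $\Q(\sqrt{-3})$) these fields
turn out to be totally ramified above $\ell$. Subgroups that are
defined locally are then defined over $K$, and unless $E$ is
supersingular they give an infinite chain of isogenies, contrary to
Shafarevich's theorem. Supersingular reduction is handled by a short
local calculation. Conductors dividing $2$ need no separate treatment.

Several ingredients have earlier sources. The chain of isogenies is
the argument behind Serre's irreducibility theorem
\cite[IV.2.1]{Serre68}. Brumer and Kramer \cite[\S4]{BK} use small
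division fields in the same way to show that a submodule of a Tate
module is Galois stable, and they too choose an extremal member of the
isogeny class (with largest, rather than smallest, component group).
From \cite{CP} we keep the level-lowering step, the auxiliary fields
obtained by adjoining square and cube roots of units, the observation
that $5$ is not a fourth power modulo $8$, and the use of coprime
factors of the discriminant for points of order $5$ and $7$. The study
of characters in Proposition~\ref{prop:characters} follows the method
of Serre \cite{Serre72} and Kraus \cite{Kraus}. Evaluation at $-1$
appears in \cite[Theorem 2.5]{CP} for split $\ell$, and we observe
that it covers all cases at once.

No result of \cite{CP} is assumed, and we do not recover the
classification theorems of that paper. Besides standard theory we
quote two pieces of published numerical information: the first
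homology of the nine Bianchi groups, which is also needed in
\cite{CP}, and the class numbers of $\Q(\zeta_9)$ and of eight real
quadratic fields.

Section~\ref{sec:bianchi} recalls the automorphic input.
Section~\ref{sec:main} states the theorem and reduces it to three
unconditional results, for $\ell\ge5$, $\ell=3$ and $\ell=2$. These
occupy the last three sections.

\subsection*{Notation and terminology}
Throughout, $K=\Q(\sqrt{-d})\subset\C$, where $d$ is one of $1$, $2$,
$3$, $7$, $11$, $19$, $43$, $67$, $163$, and
$G_K=\Gal(\overline K/K)$. The units of $\Om_K$ are roots of unity,
and every other nonzero element has absolute value at least $\sqrt2$.
Isogenies are defined over $K$. The \emph{$\ell$-isogeny class} of $E$
consists of the curves reached from $E$ by a (possibly empty) chain of
isogenies of prime degree $\ell$.

A curve $E/K$ of prime conductor $\p=(\pi)$ has multiplicative
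reduction at $\p$ and good reduction elsewhere, as does every
isogenous curve. It has a global minimal model, whose discriminant
$\Disc(E)$ is a unit times $\pi^{n(E)}$, where $n(E)=-v_\p(j(E))>0$.
Since $j(E)$ is not integral, $E$ has no complex multiplication. We
call $E$ \emph{minimal} if it has prime conductor and $n(E)\le n(E')$
for all $E'$ isogenous to $E$. The word \emph{supersingular} always
refers to good reduction.

\section{Bianchi modular forms and level lowering}\label{sec:bianchi}

For an ideal $\n$ of $\Om_K$, let $Y_0(\n)$ be the quotient of
hyperbolic $3$-space by the subgroup $\Gamma_0(\n)$ of $\GL_2(\Om_K)$.
A curve $E/K$ of conductor $\n$ is \emph{modular} if its $L$-function
has the same Euler factors as that of a weight $2$ Bianchi newform $F$
for $\Gamma_0(\n)$. The residual Galois representation
$\overline\rho_{F,\ell}$ then agrees with $E[\ell]$ up to
semisimplification. A residual representation is \emph{finite} at a
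prime if it comes from a finite flat group scheme over the
corresponding completion of $\Om_K$. The hypothesis made in
\cite[Conjecture 2]{CP} is the following.

\begin{conj}\label{conj:lowering}
Let $\ell\ge5$ be prime, let $\p$ be a prime of $K$, and let $F$ be a
weight $2$ Bianchi newform for $\Gamma_0(\n\p)$. If
$\overline\rho_{F,\ell}$ is absolutely irreducible and finite at $\p$,
then it is the representation attached to a Hecke eigenclass in
$H^1(Y_0(\n),\F_\ell)$.
\end{conj}

We only use the case $\n=(1)$, together with a consequence of the
known homology of Bianchi groups.

\begin{thm}\label{thm:levelone}
If $\ell\ge5$ is prime, then $H^1(Y_0(1),\F_\ell)=0$.
\end{thm}

\begin{proof}
The finitely generated group $H_1(\PSL_2(\Om_K),\Z)$ has no
$\ell$-torsion, by \cite{SV} for $d\le11$ and by
\cite[Proposition 1]{Rahm} for $d\ge19$. Since $\PSL_2(\Om_K)$ has
index $2$ in $\PGL_2(\Om_K)$, the transfer map shows that
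$H_1(\PGL_2(\Om_K),\Z)$ has none either. The latter group has rank
zero; equivalently, there is no weight $2$ cusp form for
$\GL_2(\Om_K)$ \cite{Cremona,CW,Scheutzow} (see also \cite{GGHY}).
Hence $H^1(\PGL_2(\Om_K),\F_\ell)=0$. This is the cohomology of
$Y_0(1)$, because point stabilizers have order prime to $\ell$.
\end{proof}

\begin{remark}
Caraiani and Newton \cite{CN} prove modularity over the imaginary
quadratic fields where $X_0(15)$ has rank zero, and a proof for all
imaginary quadratic fields is announced in \cite{OpenAI}. We use
neither result, and keep modularity as a hypothesis.
\end{remark}

\section{Modular elliptic curves of prime conductor}\label{sec:main}

Let $E/K$ have prime conductor $\p$. Over the unramified quadratic
extension of $K_\p$ it becomes a Tate curve $\mathbb G_m/q^\Z$ with
$v_\p(q)=n(E)$ \cite[Chapter V]{Silverman2}. We recall two standard
consequences.

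\begin{lemma}\label{lem:tate}
Let $\ell$ be a prime number.
\begin{enumerate}
\item If $\ell\mid n(E)$, then $E[\ell]$ is finite at every prime of
$K$. In particular it is unramified outside $\ell$.
\item Let $C\subset E$ be a $G_K$-stable subgroup of order $\ell$.
Then $n(E/C)=\ell\,n(E)$ if $C$ is the subgroup $\mu_\ell$ of the Tate
curve, and $n(E/C)=n(E)/\ell$ otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), see \cite[Proposition 9.1]{Mazur}. For (2), the quotient by
$\mu_\ell$ has Tate parameter $q^\ell$. Any other subgroup of order
$\ell$ is generated by an $\ell$th root of $q$, and this root is the
parameter of the quotient.
\end{proof}

By part (2), a minimal curve $E$ has the following properties for each
prime $\ell$.
\begin{enumerate}
\item[(M1)] $E$ has at most one $G_K$-stable subgroup $C$ of order
$\ell$, and if $C$ exists then $n(E/C)=\ell\,n(E)$.
\item[(M2)] $n(E)$ divides $n(E')$ for every $E'$ in the
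$\ell$-isogeny class of $E$.
\end{enumerate}
Indeed, in (M2) the ratio $n(E')/n(E)$ lies in $\ell^{\Z}$ and is at
least $1$.

\begin{thm}[Cremona--Pacetti]\label{thm:main}
Let $K=\Q(\sqrt{-d})$ have class number one, and assume
Conjecture~\ref{conj:lowering}. Every modular elliptic curve over $K$
of prime conductor $\p$ is isogenous over $K$ to a curve whose minimal
discriminant generates $\p$ or $\p^2$. If $d\in\{1,2,3,7\}$, it is
isogenous to a curve whose minimal discriminant generates $\p$. The
isogeny may be taken to be a composite of isogenies of degrees $2$,
$3$ and $5$.
\end{thm}

\begin{proof}
Let $E$ be a minimal curve in the given isogeny class; it is again
modular. Suppose that a prime $\ell\ge5$ divides $n(E)$. Then
$E[\ell]$ is finite at $\p$, so by Conjecture~\ref{conj:lowering} and
Theorem~\ref{thm:levelone} it is not absolutely irreducible. By
Proposition~\ref{prop:characters} below, some curve in the class has a
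$K$-rational point of order $\ell$. Theorem~\ref{thm:large} then gives
a curve $E'$ in the class with $n(E')\le3<n(E)$, a contradiction. By
Theorems~\ref{thm:three} and~\ref{thm:two}, $n(E)$ is divisible by
neither $3$ nor $4$, and it is odd if $d\in\{1,2,3,7\}$. This proves
the first two assertions.

The isogeny may be chosen cyclic, and is then a composite of isogenies
of prime degree. Suppose that one of these has degree $\ell\ge5$. The
curves at both of its ends have reducible $\ell$-torsion, and by
Lemma~\ref{lem:tate}(2) one of them has discriminant valuation
divisible by $\ell$. Proposition~\ref{prop:characters} and
Theorem~\ref{thm:large} now give $\ell=5$.
\end{proof}

\begin{remark}
One isogeny of prime degree does not always suffice: over
$\Q(\sqrt{-3})$ the curve $X_0(17)$ has prime conductor and
discriminant $-17^4$.
\end{remark}

The rest of this section contains two general tools. The first was
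used above for $\ell\ge5$, and the second will serve for $\ell=2$ and
$3$.

\begin{prop}\label{prop:characters}
Let $E/K$ have prime conductor, and let $\ell\ge5$ be a prime dividing
$n(E)$. If $E[\ell]$ is not absolutely irreducible, then some curve in
the $\ell$-isogeny class of $E$ has a $K$-rational point of order
$\ell$.
\end{prop}

\begin{proof}
The composition factors of $E[\ell]\otimes\overline\F_\ell$ are two
characters $\theta$ and $\chi\theta^{-1}$, unramified outside $\ell$,
where $\chi$ is the mod $\ell$ cyclotomic character. Let
$\lambda\mid\ell$ be a prime of $K$, with ramification index
$e_\lambda$ and residue field $k_\lambda$ of degree $f_\lambda$. Since
$\theta$ has order prime to $\ell$, local class field theory
identifies its restriction to inertia at $\lambda$ with a character
$\theta_\lambda$ of $k_\lambda^*$. In particular its level divides
$f_\lambda$.

As $E[\ell]$ is finite at $\lambda$, Raynaud's theorem
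\cite[Corollaire 3.4.4]{Raynaud} says that $\theta_\lambda$ is a
product of the fundamental characters of that level, with exponents
between $0$ and $e_\lambda$. The same then holds with the characters
of level $f_\lambda$, because the fundamental character of level $1$
is the product of the two of level $2$. The fundamental characters of
level $f_\lambda$ correspond to the maps $u\mapsto\sigma(u)^{-1}$,
where $\sigma$ runs over the embeddings $k_\lambda\to\overline\F_\ell$
\cite[\S1]{Serre72}. Thus
\[
 \theta_\lambda(u)=\prod_\sigma\sigma(u)^{-a_{\lambda,\sigma}},
 \qquad 0\le a_{\lambda,\sigma}\le e_\lambda .
\]
The character $\chi$ is given by the same formula with every exponent
equal to $e_\lambda$.

Let $s$ be the sum of all the $a_{\lambda,\sigma}$, so that
$0\le s\le\sum_\lambda e_\lambda f_\lambda=2$. Since $K$ has no real
place, global reciprocity applied to the unit $-1$ gives $(-1)^s=1$.
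If $s=0$, then $\theta$ is unramified everywhere. If $s=2$, then every
$a_{\lambda,\sigma}$ equals $e_\lambda$, and $\chi\theta^{-1}$ is
unramified everywhere. As $K$ has class number one, one of the two
characters is trivial.

Invariants and coinvariants commute with extension of scalars, so
$E[\ell]$ has either a submodule or a quotient isomorphic to
$\Z/\ell\Z$ with trivial action. In the first case $E$ has the
required point. In the second the quotient is $E[\ell]/C$ for some
stable line $C$, and $E/C$ has the required point.
\end{proof}

\begin{lemma}\label{lem:chain}
Let $E/K$ have prime conductor, and let $\lambda\mid\ell$ be a prime
of $K$. Suppose that, for every $E'$ in the $\ell$-isogeny class of
$E$, the field $K(E'[\ell])$ has only one prime above $\lambda$. Then
$E$ is supersingular at $\lambda$.
\end{lemma}

\begin{proof}
Fix a decomposition group $D\subset G_K$ at $\lambda$. By hypothesis,
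$D$ and $G_K$ have the same image in the automorphism group of each
$E'[\ell]$. Suppose that the reduction at $\lambda$ is ordinary or
multiplicative. The formal group then has height one, so its
$\ell^k$-torsion is a $D$-stable cyclic subgroup $C_k\subset E$ of
order $\ell^k$, and $C_k\subset C_{k+1}$.

If $C_k$ is $G_K$-stable, then $E/C_k$ lies in the $\ell$-isogeny
class, and the $D$-stable subgroup $C_{k+1}/C_k$ of $(E/C_k)[\ell]$ is
$G_K$-stable. By induction every $C_k$ is $G_K$-stable. The curves
$E/C_k$ are linked by cyclic isogenies and have no complex
multiplication, so no two of them are isomorphic. This contradicts
Shafarevich's theorem that only finitely many elliptic curves over $K$
have good reduction outside $\p$ \cite[IX.6.1]{Silverman}.
\end{proof}

\section{Prime conductor curves with a rational point of prime order
$\ell\ge5$}

\begin{thm}\label{thm:large}
Let $E/K$ have prime conductor, and let $P\in E(K)$ have prime order
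$\ell\ge5$. Then $\ell=5$, and either $n(E)\le3$ or
$n(E/\langle P\rangle)\le2$.
\end{thm}

\begin{proof}
Write $x_i=x(iP)$ on a global minimal model. We first show that, after
replacing $P$ by a multiple, there is an integer $m\ge0$ such that
\begin{equation}\label{eq:distances}
 (x_i-x_j)\,\Om_K=\p^{im}\qquad\text{for }1\le i<j<\ell/2.
\end{equation}
All ramification indices of $K$ are less than $\ell-1$, so at no prime
does a point of $E(K)$ of order $\ell$ reduce to the origin
\cite[IV.6.1]{Silverman}. Hence the $x_i$ are integral. At a prime
where $P$ has nonsingular reduction, $iP$ and $\pm jP$ have distinct
reductions, so $x_i-x_j$ is a unit there. This proves
\eqref{eq:distances} with $m=0$, unless $P$ is singular modulo $\p$.

In that case $\ell\mid n(E)$, and we may assume that $P$ corresponds
to a point $z$ of the Tate curve with $v_\p(z)=m=n(E)/\ell$. The
$x$-coordinate on the Tate curve is
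\[
 X(w)=\sum_{k\in\Z}\frac{q^kw}{(1-q^kw)^2}
      -2\sum_{k\ge1}\frac{kq^k}{1-q^k}.
\]
If $0<v_\p(w)<v_\p(q)/2$, the term $k=0$ dominates and
$v_\p(X(w))=v_\p(w)$. So $X(z^i)-X(z^j)$ has valuation $im$. Both
models are minimal at $\p$, so $x_i-x_j$ has the same valuation, and
\eqref{eq:distances} follows.

\medskip
\noindent$\bullet$ \textbf{The case $\ell\ge11$.}
If $m=0$, then $x_1,\dots,x_4$ are four points of the complex plane at
mutual distance $1$, which is impossible. If $m>0$, then
\[
 |\pi|^{4m}=|x_4-x_5|\le|x_1-x_4|+|x_1-x_5|=2|\pi|^m,
\]
which is impossible because $|\pi|\ge\sqrt2$.

\medskip
For the other two cases we use the Tate normal form. Let
$R=\Om_K[1/\pi]$. Translate $P$ to $(0,0)$, so that $a_6=0$. Then
$a_3\in R^*$, because $P$ and $-P=(0,-a_3)$ are distinct modulo every
prime other than $\p$. The substitution $y\mapsto y+(a_4/a_3)x$ makes
$a_4=0$, after which $a_2=x_1-x_2\in R^*$. Scaling by $a_3/a_2\in R^*$
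gives an equation
\[
 y^2+(1-c)xy-by=x^3-bx^2
\]
in which $b$ and the discriminant $\Delta$ lie in $R^*$. The points
$P$, $2P$, $3P$ now have $x$-coordinates $0$, $b$, $c$. We use the
usual parametrizations of $(b,c)$ \cite{Kubert}. Note also that if two
coprime elements of $\Om_K$ lie in $R^*$, then one of them is a unit
of $\Om_K$.

\medskip
\noindent$\bullet$ \textbf{The case $\ell=7$.}
Here $b=t^3-t^2$ and $c=t^2-t$ with $t\ne0,1$, and
\[
 \Delta=t^7(t-1)^7f,\qquad f=t^3-8t^2+5t+1.
\]
By \eqref{eq:distances}, $t=b/c=(x_2-x_1)/(x_3-x_1)$ is a unit of
$\Om_K$. The integers $t-1$ and $f$ lie in $R^*$, and they are coprime
since $f\equiv-1\pmod{t-1}$. As $|t|=1$ and $t\neq1$, we have
$|f|\ge7-|5t+1|>1$. So $t-1$ is a unit, and $|t|=|t-1|=1$ gives
$t^2-t+1=0$. Then $b=-t$, $c=-1$, and the invariant $c_4$ equals
$16(t^2-t+1)=0$. Thus $j(E)=0$, a contradiction.

\medskip
\noindent$\bullet$ \textbf{The case $\ell=5$.}
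Here $b=c=t\in R^*$, and
\[
 \Delta=t^5g,\qquad g=t^2-11t-1.
\]
Replacing $P$ by $2P$ changes $t$ into $-1/t$, so we may assume that
$t\in\Om_K$. The equation is then integral, and one of the coprime
integers $t$, $g$ is a unit. If $t$ is a unit, the norm of $\Delta$ is
\[
 |t-\bar t-11|^2=121+|t-\bar t|^2\in\{121,124,125\},
\]
so $n(E)\le3$. If $g$ is a unit, then $|t|\,|t-11|\le2$. One of these
two factors is at least $11/2$, so the other vanishes, and $t=11$. Now
$\Delta=-11^5$ has valuation at most $10$ at $\p$, so the equation is
minimal, and $P=(0,0)$ is singular modulo $\p$. Hence
$\langle P\rangle$ is not the subgroup $\mu_5$ of the Tate curve, and
$n(E/\langle P\rangle)=n(E)/5\le2$.
\end{proof}

\section{Curves with discriminant valuation divisible by $3$}

\begin{thm}\label{thm:three}
If $E/K$ is minimal, then $3\nmid n(E)$.
\end{thm}

\begin{proof}
Let $L=K$ if $d\ne3$, and $L=\Q(\zeta_9)$ if $d=3$. Every unit of $K$
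is a cube in $L$, and $L$ has class number one
\cite[Theorem 11.1]{Washington}.

Suppose that $3\mid n(E)$, and let $E'$ be in the $3$-isogeny class of
$E$. By (M2) we have $3\mid n(E')$, so $E'[3]$ is unramified outside
$3$ and $\Disc(E')$ is a cube in $L$. The image of the mod $3$
representation has order divisible by $3$ only if the discriminant is
not a cube \cite[\S5.3]{Serre72}. So $G=\Gal(L(E'[3])/L)$ is a
$2$-group, and the extension is tamely ramified. By class field
theory, $G^{\mathrm{ab}}$ is a quotient of
$(\Om_L/\mathfrak m)^*/\{\pm1\}$, where $\mathfrak m$ is the product
of the primes of $L$ above $3$. The ring $\Om_L/\mathfrak m$ is $\F_9$
or $\F_3\times\F_3$ if $d\ne3$, and is $\F_3$ if $d=3$. A finite
$2$-group with cyclic abelianization is cyclic. Therefore $G$ is
cyclic of order dividing $4$ if $d\ne3$, and is trivial if $d=3$.

\medskip
\noindent$\bullet$ \textbf{The case $d\ne3$.}
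Take $E'=E$, and let $\gamma\in\GL_2(\F_3)$ generate $G$. Since
$\zeta_3\notin K$ we have $\det\gamma=-1$, so $\gamma^2=a\gamma+1$,
where $a$ is the trace. If $a=\pm1$ this gives $\gamma^4=-1$, which is
false. So $a=0$, and $\gamma$ has eigenvalues $1$ and $-1$. Both of
its eigenlines are $G_K$-stable, contrary to (M1).

\medskip
\noindent$\bullet$ \textbf{The case $d=3$.}
All the fields $K(E'[3])$ lie in $\Q(\zeta_9)$, which is totally
ramified over $\lambda=(\sqrt{-3})$. By Lemma~\ref{lem:chain}, $E$ is
supersingular at $\lambda$. Also $G_K$ acts on $E[3]$ through a group
of order dividing $3$, so it fixes a nonzero point. On a minimal
model, the coordinate $x\in K$ of this point satisfies
\[
 3x^4+b_2x^3+3b_4x^2+3b_6x+b_8=0.
\]
Supersingularity in characteristic $3$ means that $v_\lambda(b_2)>0$.
It also forces the point to reduce to the origin, so that
$v_\lambda(x)=-2k$ with $k\ge1$. The first term then has valuation
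$2-8k$, while all the others have valuation at least $1-6k>2-8k$. This
is a contradiction.
\end{proof}

\section{Curves with even discriminant valuation}

\begin{lemma}\label{lem:supersingular}
If $E/K$ has prime conductor and is supersingular at a prime
$\q\mid2$, then $4\nmid n(E)$.
\end{lemma}

\begin{proof}
We work in $K_\q$, with normalized valuation $v$, on a global minimal
model. Supersingularity gives $v(a_1)>0$, and good reduction then
gives $v(a_3)=0$. We have
\[
 \Disc(E)=-b_2^2b_8-8b_4^3-27b_6^2+9b_2b_4b_6,
\]
where $b_2=a_1^2+4a_2$, $b_4=a_1a_3+2a_4$ and $b_6=a_3^2+4a_6$. Note
that $-27b_6^2\equiv5a_3^4\pmod 8$. Put $\delta=\Disc(E)/a_3^4$. If
$v(a_1)\ge v(2)$, then $\delta\equiv5\pmod8$. Otherwise $v(2)=2$ and
$v(a_1)=1$, so that $v(b_2)=2$, $v(b_4)=1$ and $v(\delta-1)=3$. In
both cases
\begin{equation}\label{eq:delta}
 \delta\equiv1\pmod{2\q},\qquad \delta\not\equiv1\pmod{4\q}.
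\end{equation}

On the other hand, let $y\equiv1\pmod\q$. Then $y^2=1+2w$ with $w$
integral, and $y^4=1+4w(w+1)$. Here $w(w+1)\in\q$: if $v(2)=1$ then
$w\in\q$, and if $v(2)=2$ then the residue field is $\F_2$. Every unit
of $K_\q$ is a root of unity times such a $y$, so its fourth power is
congruent to a root of unity modulo $4\q$.

If $4\mid n(E)$, then $\delta$ is a root of unity times the fourth
power of a unit of $K_\q$. So $\delta\equiv\zeta\pmod{4\q}$ for some
root of unity $\zeta\in K_\q$. By \eqref{eq:delta}, $\zeta\ne1$ and
$\zeta\equiv1\pmod{2\q}$. This is impossible, since the group of units
congruent to $1$ modulo $2\q$ is torsion-free.
\end{proof}

\begin{thm}\label{thm:two}
Let $E/K$ be minimal, and suppose that $n(E)$ is even. Then
$4\nmid n(E)$ and $d\notin\{1,2,3,7\}$.
\end{thm}

\begin{proof}
Put $d'=\max(d,2)$ and $L=\Q(\sqrt{-1},\sqrt{d'})$. Thus
$L=\Q(\zeta_8)$ if $d\le2$, and otherwise $L=K(\sqrt{-1})$ with $2$
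unramified in $K$. In each case $L/K$ is quadratic and ramified at
every prime above $2$, and every unit of $K$ is a square in $L$. By
(M2), $\Disc(E')$ is a square in $L$ for every $E'$ in the $2$-isogeny
class of $E$.

Suppose first that $E$ has a $K$-rational point of order $2$. Then so
does each such $E'$ (consider the kernel of a dual isogeny), and hence
\[
 K(E'[2])=K\bigl(\sqrt{\Disc(E')}\bigr)\subset L.
\]
By Lemma~\ref{lem:chain}, $E$ is supersingular at each prime above
$2$. So is its quotient by the point of order $2$. By (M1) this
quotient has discriminant valuation $2n(E)$, a multiple of $4$,
contrary to Lemma~\ref{lem:supersingular}.

The $2$-division cubic of $E$ is therefore irreducible over $K$, and
hence over $L$. Its discriminant is a square in $L$, so $M=L(E[2])$ is
a cyclic cubic extension of $L$. It is unramified outside $2$ by
Lemma~\ref{lem:tate}(1).

The $3$-part of the class group of the biquadratic field $L$ is the
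direct sum of those of its quadratic subfields, as one sees by
decomposing it under $\Gal(L/\Q)$. These subfields are
$\Q(\sqrt{-1})$, $\Q(\sqrt{-d'})$ and $\Q(\sqrt{d'})$, and all have
class number one; for the real fields, with
$d'=2,3,7,11,19,43,67,163$, see the tables in \cite{BS}. Thus $L$ has
class number prime to $3$, and $M/L$ must ramify above some prime
$\q\mid2$ of $K$. The inertia group at $\q$ then contains an element
acting on $E[2]$ with order $3$, so it stabilizes no line. With
ordinary or multiplicative reduction the formal group would provide
such a line. Hence $E$ is supersingular at $\q$, and $4\nmid n(E)$ by
Lemma~\ref{lem:supersingular}.

Finally, $M/L$ is tamely ramified and $L$ has class number prime to
$3$. So $\Gal(M/L)$ is a quotient of $(\Om_L/\mathfrak m)^*$ modulo
the image of $\Om_L^*$, where $\mathfrak m$ is the product of the
primes of $L$ above $2$. If $d=1$, $2$ or $7$, all these primes have
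residue field $\F_2$. If $d=3$, then
$(\Om_L/\mathfrak m)^*=\F_4^*$ is generated by the unit $\zeta_3$. In
these four cases $M$ cannot exist, so $d\notin\{1,2,3,7\}$.
\end{proof}

\end{document}
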